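# A short proof of Morton's theorem on relations among conditional probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton proved that the cycles of a bipartite graph give a universal Gröbner basis for the ideal of relations among conditional probabilities, and that the induced cycles generate this ideal. We give a self-contained proof of about one page, for an arbitrary family of conditioning events. It multiplies the defining relation over the two perfect matchings of a cycle, and then makes one exchange in a least monomial. No result on toric ideals, Graver bases, unimodularity or elimination is used. The same graph lemma gives a short proof of Morton's second theorem, on the moment map.

## 1. The theorem

Let $\mathscr E$ be a family of subsets of $[m]=\{1,\dots,m\}$, each of size at least two. Call its members *events* and the elements of $[m]$ *outcomes*. Put $\mathscr E'=\mathscr E\cup\{[m]\}$ and
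$$
R=\mathbb C[p_{i|I}: i\in I\in\mathscr E]\ \subseteq\ R'=\mathbb C[p_{i|I}: i\in I\in\mathscr E'].
$$
For $I\subseteq K$ in $\mathscr E'$, write $p_{I|K}=\sum_{i\in I}p_{i|K}$. Abbreviate $p_i=p_{i|[m]}$ and $p_I=p_{I|[m]}$.

Let $\mathcal J\subseteq R'$ be the ideal generated by the homogenized rules of conditional probability,
$$
p_{I|I}\,p_{i|K}-p_{I|K}\,p_{i|I}\qquad (i\in I\subseteq K,\quad I,K\in\mathscr E'). \tag{1}
$$
Let $h$ be the product of all variables of $R'$ and all the sums $p_{I|I}$ with $I\in\mathscr E'$. The *ideal of relations among conditional probabilities* is
$$
\mathcal I=\{f\in R:\ h^nf\in\mathcal J\text{ for some }n\ge 0\}.
$$
This is Morton's ideal $I_{\mathscr E}$, whether or not $[m]\in\mathscr E$.

Let $G$ be the bipartite graph that joins each event $I\in\mathscr E$ to each outcome $i\in I$ by an edge labelled $p_{i|I}$. Paths and cycles are simple and come with a direction of traversal. For a path or cycle $C$, let $C^+$ be the set of edges traversed from an event to an outcome, and let $C^-$ be the set of its other edges. We identify a set of edges with the product of its labels. The *binomial* of a cycle $C$ is
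$$
f_C=C^+-C^-.
$$
Both $C^+$ and $C^-$ are perfect matchings of the vertices of the cycle. A cycle is *induced* if it has no chord.

A finite subset of an ideal is a *universal Gröbner basis* if, for every term order, the leading monomial of each nonzero element of the ideal is divisible by the leading monomial of a member of the subset. Such a subset generates the ideal, by repeated cancellation of leading terms.

**Theorem 1** (Morton [4, Theorem 3.2]). *The cycle binomials of $G$ form a universal Gröbner basis of $\mathcal I$. The binomials of the induced cycles generate $\mathcal I$, but they need not form a Gröbner basis.*

## 2. Previous proofs and what is new

Slavković and Sullivant [6] described the relations among full conditional distributions by the cycles of a bipartite graph. Morton [4] treated arbitrary $\mathscr E$. His is the only proof of Theorem 1 that I know of, and it has two halves.

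**The graph half** says that the cycles give a universal Gröbner basis of the toric ideal of $G$. Morton deduces this from the unimodularity of the incidence matrix, the description of its circuits, and the equality of circuits and Graver basis for unimodular matrices [7, Proposition 8.11].

There is a simpler standard route. Toric ideals have binomial reduced Gröbner bases, and the members of these bases are primitive [7, Chapter 4]. For a bipartite graph, the primitive binomials are the cycle binomials, by the work of Villarreal [8] and Ohsugi and Hibi [5, Lemma 3.2]. See [1, Proposition 2.1] for a recent statement of the result.

**The probability half** identifies $\mathcal I$ with that toric ideal. Morton introduces an intermediate ideal of "Bayes binomials" and places it between $\mathcal J$ and a saturation of $\mathcal J$. He then rewrites a multiple of each induced cycle binomial, one Bayes binomial at a time. The case $[m]\notin\mathscr E$ is handled by an elimination result [7, Proposition 4.13].

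The contribution of this note is a simpler proof of the same theorem. The table compares it with the simplest combination of the arguments above.

| Task | Earlier argument | Here |
|---|---|---|
| $f_C\in\mathcal I$ | Bayes ideal, a saturation lemma, iterated rewriting | Multiply (1) over two matchings |
| Gröbner property | Binomial reduced bases, primitivity, classification of primitive walks | One exchange in a least monomial |
| $[m]\notin\mathscr E$ | Elimination for universal Gröbner bases | No separate case |

The computation in Step 1 below is, to my knowledge, new. The other ingredients have classical sources, and all are proved here in full. The alternating cycle lemma is folklore. Step 3 adapts the negative-cycle criterion for minimum-cost flows (see [2]) to term orders, in the spirit of [7, Chapter 5]. The parametrization in Step 2, and the chord splitting and example in Step 4, are as in [4].

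## 3. Proof of Theorem 1

**Lemma.** *Let $a\ne b$ be real weightings of the edges of $G$ that have the same sum at every vertex. Then there is a cycle $C$ with $a>b$ on every edge of $C^+$ and $a<b$ on every edge of $C^-$.*

*Proof.* Direct an edge from its event to its outcome if $a>b$ there, direct it the opposite way if $a<b$, and delete it if $a=b$. At each vertex the differences $a-b$ sum to zero, so a vertex with an incoming edge has an outgoing edge. Start along any remaining edge and follow the arrows until a vertex repeats. This closes the required cycle. ∎

**Step 1. Every cycle binomial lies in $\mathcal I$.** Given a cycle $C$, put
$$
w=\prod_I p_{I|I}\prod_i p_i,\qquad s=\prod_I p_I,
$$
where $I$ and $i$ run over the events and outcomes on $C$. Taking $K=[m]$ in (1) gives $p_{I|I}\,p_i\equiv p_I\,p_{i|I}\pmod{\mathcal J}$. Multiplying this congruence over the matching $C^+$ gives $w\equiv sC^+$, and multiplying it over $C^-$ gives $w\equiv sC^-$. Hence
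$$
wC^+\equiv sC^-C^+\equiv wC^-\pmod{\mathcal J}.
$$
So $wf_C\in\mathcal J$. Since $w$ divides $h$, we have $f_C\in\mathcal I$.

**Step 2. The substitution $\varphi:p_{i|I}\mapsto x_iy_I$ kills $\mathcal I$.** Here $x_i$ for $i\in[m]$ and $y_I$ for $I\in\mathscr E'$ are new indeterminates. Both products in (1) are sent to $x_iy_Iy_K\sum_{j\in I}x_j$, so $\varphi(\mathcal J)=0$. Since $\varphi(h)\neq0$, the condition $h^nf\in\mathcal J$ forces $\varphi(f)=0$.

**Step 3. The Gröbner property.** Fix a term order $\prec$. Let $f\in R$ be nonzero with $\varphi(f)=0$, and let $p^a$ be its leading monomial. Let $p^b$ be the least monomial of $R$ with $\varphi(p^b)=\varphi(p^a)$. Then $b\ne a$, because $\varphi(p^a)$ must cancel against the image of a smaller monomial of $f$.

The equality $\varphi(p^a)=\varphi(p^b)$ says that the exponent vectors $a$ and $b$ have the same sum at every vertex of $G$. Their entries are nonnegative integers, so the Lemma gives a cycle $C$ with
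$$
C^+\mid p^a\qquad\text{and}\qquad C^-\mid p^b.
$$
If $C^+\prec C^-$, then $(p^b/C^-)\,C^+$ would be a monomial smaller than $p^b$ with the same image. Therefore $C^+$ is the leading monomial of $f_C$, and it divides $p^a$.

By Step 2 this applies to every nonzero $f\in\mathcal I$, and by Step 1 each $f_C$ lies in $\mathcal I$. Thus the cycle binomials form a universal Gröbner basis of $\mathcal I$.

**Step 4. Induced cycles.** Suppose that a cycle $C$ has a chord $e=p_{i|I}$. Cut $C$ into a path $P$ from $I$ to $i$ and a path $Q$ from $i$ to $I$. Then
$$
f_C=P^+Q^+-P^-Q^-=Q^+\,(P^+-eP^-)+P^-\,(eQ^+-Q^-).
$$
The expressions in parentheses are the binomials of the two shorter cycles obtained by closing $P$ and $Q$ with the chord. By induction on length, the binomials of the induced cycles generate every $f_C$, and hence generate $\mathcal I$.

Finally, take $m=3$ and $\mathscr E=\{12,23,123\}$. Up to sign, the induced cycles give
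$$
p_{1|12}\,p_2-p_{2|12}\,p_1\qquad\text{and}\qquad p_{3|23}\,p_2-p_{2|23}\,p_3.
$$
In a lexicographic order with $p_2$ largest, both leading monomials contain $p_2$. The cycle binomial
$$
p_{1|12}\,p_{2|23}\,p_3-p_{2|12}\,p_{3|23}\,p_1\in\mathcal I
$$
does not involve $p_2$. So the induced cycles do not give a Gröbner basis for this order. ∎

**Remark.** Step 3 assumed only that $\varphi(f)=0$. The proof therefore also shows that $\mathcal I=R\cap\ker\varphi$, which is the toric ideal of $G$. In particular, $\mathcal I$ is prime.

## 4. The moment map

Morton's second theorem extends a theorem of Matúš [3] on the permutohedron. Let
$$
\mathcal Z\subseteq\prod_{I\in\mathscr E}\mathbb P^{|I|-1}
$$
be the zero set of $\mathcal I$. Let $\mathcal Z_{\ge0}$ be the set of its points that can be written with nonnegative real coordinates. With $\mathbf e_1,\dots,\mathbf e_m$ the standard basis of $\mathbb R^m$, put
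$$
\Delta_{\mathscr E}=\sum_{I\in\mathscr E}\operatorname{conv}\{\mathbf e_i:i\in I\},
\qquad
\nu(z)=\sum_{I\in\mathscr E}\frac{\sum_{i\in I}|z_{i|I}|\,\mathbf e_i}{\sum_{i\in I}|z_{i|I}|}.
$$
The first sum is a Minkowski sum. Morton's formula for $\nu$ has one further coordinate for each event. These coordinates are identically $1$, and we omit them.

**Theorem 2** (Morton [4, Theorem 4.3]). *The map $\nu$ sends $\mathcal Z$ onto $\Delta_{\mathscr E}$. Its restriction $\mathcal Z_{\ge0}\to\Delta_{\mathscr E}$ is a bijection, and indeed a homeomorphism.*

For existence we maximize entropy, as in [4] and in the usual proof of Birch's theorem. Perturbing along a cycle whose equation fails removes the boundary case analysis of [4]. Uniqueness follows at once from the Lemma.

*Proof.* Let $\Pi$ be the set of nonnegative edge weightings of $G$ with sum $1$ at every event. Let $\sigma:\Pi\to\mathbb R^m$ record the sums at the outcomes, so that $\sigma(\Pi)=\Delta_{\mathscr E}$. Put
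$$
X=\{q\in\Pi:\ C^+(q)=C^-(q)\text{ for every cycle }C\}.
$$

By Theorem 1, the cycle equations define $\mathcal Z$. They are preserved by taking absolute values and by rescaling the coordinates of any one event. Hence the normalization
$$
q_{i|I}=|z_{i|I}|\Big/\sum_{j\in I}|z_{j|I}|
$$
maps $\mathcal Z$ onto $X$ and identifies $\mathcal Z_{\ge0}$ homeomorphically with $X$. Moreover $\nu(z)=\sigma(q)$. Since $X$ is compact, it suffices to show that every nonempty fibre $F$ of $\sigma$ contains exactly one point of $X$.

*Uniqueness.* Suppose that $a\ne b$ both lie in $F\cap X$. They have the same sum at every vertex, so the Lemma gives a cycle with
$$
C^+(a)>C^+(b)=C^-(b)>C^-(a)=C^+(a).
$$
This is a contradiction. The inequalities are strict even if some coordinates vanish, because each factor on the larger side strictly exceeds the corresponding nonnegative factor on the smaller side.

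*Existence.* Let $q$ minimize the continuous function
$$
H(q)=\sum_e (q_e\log q_e-q_e),\qquad 0\log0=0,
$$
on the compact set $F$. Suppose that $q\notin X$. After reversing a cycle if necessary, we have $C^+(q)<C^-(q)$ for some $C$. In particular, $q$ is positive on $C^-$.

Form $q_t$ by adding $t$ on the edges of $C^+$ and subtracting $t$ on the edges of $C^-$. This preserves all vertex sums. For all small $t>0$, the weighting $q_t$ lies in $F$, is positive on $C$, and satisfies
$$
\frac{d}{dt}H(q_t)=\log\frac{C^+(q_t)}{C^-(q_t)}<0.
$$
Since $H(q_t)$ is continuous at $t=0$, it follows that $H(q_t)<H(q)$ for small $t>0$. This contradicts minimality, so $q\in X$. ∎

## References

1. I. García-Marco, I. Márquez-Corbella and C. Tatakis, *Toric ideals of graphs minimally generated by a Gröbner basis*, arXiv:2504.06216 (2025).
2. M. Klein, *A primal method for minimal cost flows with applications to the assignment and transportation problems*, Management Science 14 (1967), 205–220.
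3. F. Matúš, *Conditional probabilities and permutahedron*, Ann. Inst. H. Poincaré Probab. Statist. 39 (2003), 687–701.
4. J. Morton, *Relations among conditional probabilities*, J. Symbolic Comput. 50 (2013), 478–492; arXiv:0808.1149. Theorem numbers and comparisons refer to the arXiv version.
5. H. Ohsugi and T. Hibi, *Toric ideals generated by quadratic binomials*, J. Algebra 218 (1999), 509–527.
6. A. B. Slavković and S. Sullivant, *The space of compatible full conditionals is a unimodular toric variety*, J. Symbolic Comput. 41 (2006), 196–209; arXiv:math/0405046.
7. B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, American Mathematical Society, 1996.
8. R. H. Villarreal, *Rees algebras of edge ideals*, Comm. Algebra 23 (1995), 3513–3524.
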